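\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\In}{\textsc{In}}
\newcommand{\Any}{\textsc{Any}}
\newcommand{\Diam}{\textsc{Diam}}
\newcommand{\CC}{\textsc{-Clustering-Completion}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\Wone}{\textsf{W}[1]}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\cover}{\mathtt{cover}}
\newcommand{\bic}{\mathtt{bic}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pb}[2]{\begin{center}\fbox{\parbox{0.93\textwidth}{#1\\[2pt]
Input: $M\in\{0,1,\square\}^{n\times d}$ and $k,r\in\mathbb N$.\\
Question: #2}}\end{center}}

\title{Clustering Incomplete Data Beyond the Covering Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

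\begin{document}
\maketitle

\begin{abstract}
We consider three problems that ask to fill in the missing entries of a Boolean matrix so that its rows form $k$ clusters of radius or diameter at most $r$. Eiben, Ganian, Kanj, Ordyniak and Szeider proved them fixed-parameter tractable in $k$, $r$, and the number of rows and columns needed to cover the missing entries. We replace the last parameter by the order $\tau$ of the largest triangular pattern of missing entries with a known diagonal. This number can be constant even when every row and column is incomplete. Unless $\FPT=\Wone$, it is the most general possible choice among parameters that are monotone under revealing entries or stay bounded under merging data sets. For the two radius problems our algorithms are single-exponential in $\tau$ and $r$, up to a logarithmic factor in the exponent. Under the Exponential Time Hypothesis, the exponent is optimal up to a constant factor when the centers are data points, and up to a factor $O(\log\log k)$ when they are arbitrary. For the diameter problem, a doubly exponential dependence on $r$ is necessary and sufficient.
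\end{abstract}

\section{Introduction}

This paper is about clustering the rows of a Boolean matrix $M$ in which some entries are unknown. The unknown entries may be filled in freely, and the completed rows must then fall into at most $k$ clusters. In \Any\CC, each cluster must lie in a Hamming ball of radius $r$. In \In\CC, the center of that ball must also be one of the completed rows. In \Diam\CC, each cluster must have diameter at most $r$. We abbreviate the three names to \Any, \In\ and \Diam.

Eiben, Ganian, Kanj, Ordyniak and Szeider~\cite{EGKOS} showed that all three problems are \NP-hard for $k=3$ and $r=0$, so the missing entries have to be restricted. Their main theorem says that the problems are fixed-parameter tractable (\FPT) parameterized by $k+r+\cover$, where $\cover$ is the least number of rows and columns that contain all missing entries. The proof is by kernelization, and its bound on the number of remaining rows is already exponential in $r$ and $\cover$. Moreover, a single missing entry per row can make $\cover$ as large as the number of rows. It is therefore natural to ask which patterns of missing entries allow tractability, and at what cost.

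\para{Contributions.}
Our parameter is the \emph{triangle number} $\tau(M)$. It is the maximum length of a sequence of rows each of which has a known entry in a column where all earlier rows have missing entries. Complete data has $\tau=1$, and always $\tau\le\cover+1$. The triangle number is also bounded if $M$ has no large square submatrix of missing entries, or if the rows show only a few patterns of missing entries. We prove the following.

\begin{enumerate}
\item All three problems are \FPT\ parameterized by $k+r+\tau$, with the running times in Table~\ref{tab} (Theorems~\ref{thm:any}, \ref{thm:in} and~\ref{thm:diam}). The algorithms are deterministic and do not need to know $\tau$. For fixed $k$ and $r$, they take polynomial time with high probability when each entry of an arbitrary matrix is erased independently with probability, say, $0.99$ (Corollary~\ref{cor}).
\item Consider any parameter of the pattern of missing entries that is monotone under revealing entries or stays bounded under merging two data sets. If it yields tractability together with $k+r$, then it bounds $\tau$, unless $\FPT=\Wone$ (Theorem~\ref{thm:param}).
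\item The Exponential Time Hypothesis (ETH) implies the lower bounds in Table~\ref{tab}. They hold for any relative growth of $k$, $\tau$ and $r$ in which $k$ tends to infinity (Theorem~\ref{thm:eth}).
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}\toprule
& Upper bound & Lower bound under ETH\\ \midrule
\In & $O(k\tau r\log(kr))$ & $\Omega(k\tau r\log(kr))$\\
\Any & $O(k\tau(r+\log k\log r))$ & $\Omega(k\tau(r+\log k))$\\
\Diam & $O(k\tau(r+\log k\log r))+2^{O(r)}k\log k$ & $\Omega(k\tau(r+\log k)+2^{r/16}k\log k)$\\ \bottomrule
\end{tabular}
\caption{Bounds on the exponent $E$ in a running time $2^{E}|M|^{O(1)}$.}
\label{tab}
\end{table}

The bounds for \In\ match. The bounds for \Any\ match when $r$ is bounded or $r\ge\log^2k$. In between they differ by a factor $O(\log\log k)$, which we have not been able to remove. For \Diam, the constant in $2^{O(r)}$ is also left open.

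\para{Related Work.}
The closest result is the theorem of~\cite{EGKOS} quoted above. The case $r=0$ was studied earlier in~\cite{GKOS}. For $k=1$, the maximum number of missing entries per row was used as a parameter by Hermelin and Rozenberg~\cite{HR} and by Koana, Froese and Niedermeier~\cite{KFN1,KFN2}. For the problem of finding one large cluster, Eiben et al.~\cite{EGKOS2} combined that parameter with $\cover$ into $\lambda(M)$, the least $p$ such that at most $p$ rows have more than $p$ missing entries. We have $\tau\le2\lambda+1$. Excluded bicliques and bounded degeneracy of the missing data were recently used for distance matrix completion~\cite{FGRS} and correlation clustering~\cite{GK}, respectively.

Soheil, Simonov and Friedrich~\cite{SSF} study \Any\ when the \emph{known} entries are sparse. Among other results, they prove it \FPT\ in $k+r$ plus the treewidth of the graph of known entries. That parameter is incomparable with $\tau$ and lies outside the scope of Theorem~\ref{thm:param}.

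The name ``triangle number'' comes from the study of zero patterns of matrices. It is the semi-ladder index, in the sense of Fabia\'nski, Pilipczuk, Siebertz and Toru\'nczyk~\cite{FPST}, of the bipartite graph of missing entries. Our algorithms alternate between candidate solutions and violated constraints, as their progressive exploration does, and we use their Ramsey argument in Theorem~\ref{thm:param}. The Shrink move in Theorem~\ref{thm:in} is akin to Guillemot's branching for semi-ladder-free \textsc{Set Cover}~\cite{Gui}. From algorithms for \textsc{Closest String} we take branching on $r+1$ mismatches~\cite{GNR} and the halving idea of Ma and Sun~\cite{MS}. The set-pair bound inside Lemma~\ref{lem:struct} is a weak form of an inequality of Alon, Jin and Sudakov~\cite{AJS}; we include a short proof.

\para{Paper Organization.}
Section~\ref{sec:pre} fixes notation and Section~\ref{sec:tools} develops the combinatorial tools. Section~\ref{sec:alg} contains the algorithms and Section~\ref{sec:lb} the lower bounds. Open questions are in Section~\ref{sec:concl}.

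\section{Preliminaries}\label{sec:pre}

The symbol $\square$ marks a missing entry. For $v\in\{0,1,\square\}^d$, let $K(v)=\{j\in[d]:v[j]\ne\square\}$. Let $\Delta(u,v)$ be the set of $j\in K(u)\cap K(v)$ with $u[j]\ne v[j]$, and let $\delta(u,v)=|\Delta(u,v)|$. Two vectors are \emph{compatible} if $\delta(u,v)=0$. A \emph{completion} of $v$ is a vector in $\{0,1\}^d$ compatible with $v$. We write $B(c,r)$ for the Hamming ball of radius $r$ around $c$ in $\{0,1\}^d$.

A subset of $\{0,1\}^d$ \emph{covers} $v$ if it contains a completion of $v$. A family of sets covers $M$ if every row is covered by one of them. Equal rows of $M$ count as different rows. In this language the problems of~\cite{EGKOS} are the following.

\pb{\In\CC}{Is $M$ covered by at most $k$ balls of radius $r$ whose centers are completions of distinct rows?}
\pb{\Any\CC}{Is $M$ covered by at most $k$ balls of radius $r$?}
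\pb{\Diam\CC}{Is $M$ covered by at most $k$ sets of diameter at most $r$?}

For $r=0$, all three ask for a partition of the rows into at most $k$ classes of pairwise compatible rows. In the algorithms we assume that $k\le n$ and that some entry is known, since otherwise the answer is yes. We write $|M|$ for the input size. Logarithms are binary, and in running-time bounds $k$ and $r$ stand for $\max\{k,2\}$ and $\max\{r,2\}$.

\para{Parameterized Complexity.}
We use the standard notions of~\cite{book}, including the \Wone-hardness of \textsc{Clique}. The ETH~\cite{IP} states that, for some $\varepsilon>0$, \textsc{3-Sat} with $N$ variables cannot be solved in time $O(2^{\varepsilon N})$.

\para{Structure of Missing Entries.}
The \emph{pattern} of $M$ is the $0/1$ matrix with ones at the known entries. A \emph{triangle} of order $h$ is a sequence of row--column pairs $(v_1,j_1),\dots,(v_h,j_h)$ such that
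\[
j_a\in K(v_a)\text{ for all }a,\qquad j_b\notin K(v_a)\text{ for all }a<b .
\]
The triangle number $\tau=\tau(M)$ is the largest order of a triangle. Equivalently, start from $[d]$ and intersect successively with sets $[d]\setminus K(v)$; then $\tau$ is the largest possible number of strict decreases. Let $\bic(M)$ be the largest $b$ such that some $b\times b$ submatrix is entirely missing.

\begin{lemma}\label{lem:basic}
If the rows, or the columns, of $M$ are partitioned into $M_1$ and $M_2$, then $\tau(M)\le\tau(M_1)+\tau(M_2)$. Moreover, $\tau\le\cover+1$, $\tau\le2\bic+1$, and $\tau$ is at most the rank of the pattern over any field.
\end{lemma}
\begin{proof}
A subsequence of a triangle is a triangle, which gives the first claim. Take a triangle of order $h$. The $h-1$ missing entries $v_a[j_{a+1}]$ lie in distinct rows and columns. The first $\lfloor h/2\rfloor$ rows are missing in the last $\lfloor h/2\rfloor$ columns. The corresponding $h\times h$ submatrix of the pattern is triangular with unit diagonal.
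\end{proof}

Note that $\bic$ is at most $\lambda$, and at most the degeneracy, hence the treewidth, of the bipartite graph of missing entries. On the other hand, if half of the rows miss the left half of the columns and the other rows miss the right half, then $\tau=2$ while $\bic$ is unbounded.

\section{The Toolkit}\label{sec:tools}

\para{Counting Repairs.}
Our first algorithm corrects a tentative center on sets of columns. The following lemma limits the number of such sets of any given magnitude.

\begin{lemma}\label{lem:count}
Let $v_1,v_2,\dots$ be a finite sequence of rows, and let $F_s\subseteq K(v_s)$ satisfy $\sum_{s'>s}|F_{s'}\cap K(v_s)|<|F_s|$ for all $s$. Then, for each $g\ge1$, at most $5\tau$ indices $s$ satisfy $g\le|F_s|<2g$.
\end{lemma}
\begin{proof}
Let $I$ be the set of these indices. Pick $j_s\in F_s$ uniformly at random for each $s\in I$, and join $s<s'$ by an edge if $j_{s'}\in K(v_s)$. The expected number of later neighbors of $s$ is less than $|F_s|/g<2$. Hence some outcome has average degree at most $4$, and by Tur\'an's theorem it has an independent set of size at least $|I|/5$. The pairs $(v_s,j_s)$ indexed by this set form a triangle.
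\end{proof}

\para{Templates for Sets of Small Diameter.}
We show that a maximal set of diameter $r$ behaves like a ball outside $2^{O(r)}$ columns.

A \emph{template} of size $m$ is a function $\rho:\{0,1\}^m\to\mathbb Z$. For $p\in\{0,1\}^d$ and an injective partial map $f:[m]\to[d]$, let $P(\rho,p,f)$ be the set of all $x\in\{0,1\}^d$ for which some $y\in\{0,1\}^m$ satisfies $x[f(a)]=y[a]$ for all $a\in\dom f$ and $|\Delta(x,p)\setminus\im f|\le\rho(y)$. This set covers a row $v$ if and only if some $y$ satisfies
\begin{equation}\label{eq:cov}
v[f(a)]\in\{y[a],\square\}\ \text{ for all }a\in\dom f,\qquad |\Delta(v,p)\setminus\im f|\le\rho(y).
\end{equation}
Call $\rho$ \emph{narrow} if $\rho(y)+\rho(y')+\delta(y,y')\le r$ whenever $\rho(y),\rho(y')\ge0$. If $x,x'\in P(\rho,p,f)$ have witnesses $y,y'$, then $\delta(x,x')\le\rho(y)+\rho(y')+\delta(y,y')$. So for narrow $\rho$, the set $P(\rho,p,f)$ has diameter at most $r$ for every $p$ and $f$.

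\begin{lemma}\label{lem:struct}
Let $m=r4^r$ and $d\ge m+2r$. Let $P\subseteq\{0,1\}^d$ be inclusion-maximal among the sets of diameter at most $r$. Then $P=P(\rho,c,e)\subseteq B(c,r)$ for some $c$, some injective total map $e:[m]\to[d]$, and a narrow template of the form
\begin{equation}\label{eq:tmpl}
\rho(y)=r-\max_{0\le a\le4^r}\delta(y,z_a),\qquad z_0,\dots,z_{4^r}\in\{0,1\}^m .
\end{equation}
\end{lemma}
\begin{proof}
By maximality, $P=\bigcap_{x\in P}B(x,r)$. Fix $c=x_0\in P$, and choose $x_1,\dots,x_\ell\in P$ with $\ell$ minimum such that $P=\bigcap_{a=0}^{\ell}B(x_a,r)$. For each $a\ge1$ there is then a vector $y_a$ with $\delta(x_a,y_a)>r$ and $\delta(x_b,y_a)\le r$ for all $b\ne a$.

We claim that $\ell\le4^r$. Identify each vector $x$ with the set $\Delta(x,c)$, so that all $x_a$ and $y_a$ have size at most $r$. Let $W$ be a uniformly random subset of $[d]$. For $a\ge1$, the event $W\cap(x_a\cup y_a)=x_a$ has probability at least $4^{-r}$. Suppose that the events for $a\neq b$ both occur, where $|x_b|\ge|x_a|$. Then $x_b\cap y_a\subseteq W\cap y_a=x_a\cap y_a$, so
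\[
\delta(x_b,y_a)=|x_b|+|y_a|-2|x_b\cap y_a|\ge\delta(x_a,y_a)>r,
\]
a contradiction. The events are therefore disjoint, which proves the claim.

Let $e$ enumerate a set $J$ of $m$ columns that contains every $\Delta(x_a,c)$. Let $z_a$ be the restriction of the vector $x_a$ to $J$ for $a\le\ell$, and let $z_a=z_0$ for $a>\ell$. A vector $x$ with restriction $y$ to $J$ has $\delta(x,x_a)=\delta(y,z_a)+|\Delta(x,c)\setminus J|$. Hence $P=P(\rho,c,e)$.

Finally, let $\rho(y),\rho(y')\ge0$. Outside $J$ there are disjoint sets of $\rho(y)$ and $\rho(y')$ columns. Take the two vectors that equal $y$ and $y'$ on $J$ and, outside $J$, differ from $c$ exactly on these respective sets. They lie in $P$ and have distance $\rho(y)+\rho(y')+\delta(y,y')$. So $\rho$ is narrow.
\end{proof}

\subsection{A Generic Reduction}

This subsection is used only in Section~\ref{sec:eth}. Its purpose is to encode $\Omega(s\log s)$ Boolean variables by one permutation of $s$ elements, while keeping the triangle number constant.

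Let $q=s+\omega$, and let $V_0,\dots,V_{b+1}$ be disjoint sets of size $q$, called \emph{layers}. The elements of $V_1,\dots,V_b$ are Boolean variables. A \emph{bundle} consists of one element from each layer and a truth assignment to its variables. A \emph{target} consists of $\omega$ elements from each layer and a truth assignment to its variables. A bundle \emph{fits} a target if it is contained in the target and the assignments agree. There are $T=\binom q\omega^{b+2}2^{\omega b}$ targets.

\begin{lemma}\label{lem:pack}
For every rational $\alpha\in(0,1/2]$ there is $\beta>0$ with the following property. If $1\le b\le\beta\log s$ and $\omega=\lceil\alpha s\rceil$, then in time $T^{O(1)}$ one can construct a family $\mathcal B$ of bundles such that every target is fitted by a member of $\mathcal B$, and the incidence graph between elements and members of $\mathcal B$ has no cycle of length at most $8$.
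\end{lemma}
\begin{proof}
Since $s\ge2^{1/\beta}$, choosing $\beta$ small makes $q$ as large as we need. It also ensures $(\alpha/4)^{b+2}\ge q^{-0.01}$. Note that $\omega\ge\alpha q/2$.

We build $\mathcal B$ greedily. Call an element \emph{heavy} if it lies in at least $q^{0.1}$ chosen bundles. Call a bundle \emph{admissible} if it has no heavy element and no two of its elements are within distance $6$ in the current incidence graph. Adding an admissible bundle creates no cycle of length at most $8$.

Suppose that $|\mathcal B|\le q^{1.02}$. Then each layer has at most $q^{0.92}$ heavy elements. Each element has at most $3((q^{0.1}+1)(b+2))^3\le q^{0.4}$ elements within distance $6$. So a uniformly random bundle that fits a given target is inadmissible with probability at most
\[
\frac{(b+2)q^{0.92}+(b+2)^2q^{0.4}}{\omega}\le\frac12 .
\]
Each target is fitted by $\omega^{b+2}$ of the $q^{b+2}2^b$ bundles. By double counting, some admissible bundle fits at least a fraction
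\[
\frac{\omega^{b+2}}{2q^{b+2}2^b}\ge(\alpha/4)^{b+2}\ge q^{-0.01}
\]
of the targets not yet fitted. We find such a bundle by exhaustive search and add it. Since $T\le4^{q(b+2)}$, all targets are fitted after at most $q^{0.01}\ln T+1\le q^{1.02}$ steps. There are at most $T$ bundles, so the time is $T^{O(1)}$.
\end{proof}

An \emph{$(s,t)$-system} has $3t$ \emph{parts} $(\chi,l)\in[3]\times[t]$, where $\chi$ is the \emph{color} of the part. Each part has its own sets $L$ and $R$ of $s$ \emph{left} and $s$ \emph{right} elements. Its \emph{pairs} are the members of $L\times R$. The system also has \emph{constraints}. A constraint names one part of each color and, in each of these parts, a rectangle $A\times B$ with $A\subseteq L$ and $B\subseteq R$. At least one of the three rectangles is nonempty. A pair \emph{satisfies} the constraint if it lies in one of them. A \emph{solution} is a set of pairs that contains a satisfying pair for every constraint. We require two properties.
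\begin{enumerate}
\item[(S1)] In any part, starting from $L$ and intersecting successively with sets $A$ of this part or with $\emptyset$ gives at most four strict decreases. The same holds for $R$ and the sets $B$.
\item[(S2)] Every solution has at least $s$ pairs in every part.
\end{enumerate}
A solution is \emph{tight} if it has exactly $s$ pairs in every part. It is \emph{perfect} if in every part it is a perfect matching between $L$ and $R$.

\begin{lemma}\label{lem:sys}
For every $\eta>0$ there is $\beta>0$ with the following property. Given a $3$-CNF formula $\Phi$ with $N$ variables and integers $s,t$ with $ts\le N\le\beta ts\log s$, one can compute a list of $(s,t)$-systems of size polynomial in $N+|\Phi|$ in time $2^{\eta N}(N+|\Phi|)^{O(1)}$. If $\Phi$ is satisfiable, some system in the list has a perfect solution. If some system in the list has a tight solution, $\Phi$ is satisfiable.
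\end{lemma}
\begin{proof}
Replace every variable by three copies, one of each color, and force them to be equal by a cycle of three implications. Let the $\chi$-th literal of each original clause use the copy of color $\chi$. Now every clause has at most one literal of each color.

Put $b=\lceil N/(ts)\rceil$, so that $tsb\le2N$ and $b\le2\beta\log s$. Fix a small $\alpha$, take $\beta$ to be half the constant of Lemma~\ref{lem:pack}, and let $\omega=\lceil\alpha s\rceil$ and $q=s+\omega$. After adding dummy variables, split each color into $t$ parts, each consisting of $b$ layers of size $q$. Give every part two more layers $V_0,V_{b+1}$ and a copy of the family $\mathcal B$.

We build one system for each way of choosing a target in every part. There are $T^{3t}=2^{O(\alpha\log(1/\alpha)N)}$ choices, so the time bound holds if $\alpha$ is small enough.

Fix a choice. Assign the variables of the targets as the targets prescribe, and delete the satisfied clauses and the false literals. In each part, let $L$ and $R$ consist of the elements of $V_0$ and $V_{b+1}$ outside the target. Each part has $sb$ unassigned variables. For such a variable $x$, let $L(x)$ and $R(x)$ consist of the elements of $L$ and $R$ that share a bundle of $\mathcal B$ with $x$. That bundle is unique, as there are no $4$-cycles. For a literal $\hat x$ on $x$, let $L[\hat x]\subseteq L(x)$ consist of the elements whose common bundle with $x$ makes $\hat x$ true.

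Each unassigned variable $x$ gives a constraint with rectangle $L(x)\times R(x)$. Each remaining clause gives a constraint with a rectangle $L[\hat x]\times R(x)$ for each of its literals $\hat x$. For a color not yet used by a constraint, take any part and $A=B=\emptyset$. Discard the system if some constraint has only empty rectangles.

By the girth condition, two elements are joined by at most one path of length at most $4$. Hence $|L(x)\cap L(x')|\le1$ for $x\ne x'$. So in a chain as in (S1), the only proper subsets of $L$ with more than one element are $L(x)$ and $L[\hat x]$, for a single literal $\hat x$. They can be followed only by a singleton and by $\emptyset$. The same reasoning applies to $R$, which proves (S1).

Next, a pair $(j,j')$ lies in $L(x)\times R(x)$ for at most $b$ variables $x$. Indeed, each such $x$ either lies in a bundle containing both $j$ and $j'$, or is the middle of a path of length $4$ between them. By uniqueness of short paths, all such $x$ lie in one bundle, or there is only one. This proves (S2).

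It also shows that in a tight solution, exactly one pair $(j,j')$ lies in $L(x)\times R(x)$ for each $x$. Give $x$ its value in the bundle that it shares with $j$. A pair of the solution in $L[\hat x]\times R(x)$ must be this pair, and then $\hat x$ is true. Thus all clauses are satisfied.

Conversely, fix a satisfying assignment. In each part, greedily choose $s$ disjoint bundles of $\mathcal B$ that agree with it. This is possible because at each step the unused elements contain a target that agrees with the assignment. The elements left at the end form a target. In the system built from these targets, the left and right elements of the chosen bundles form a perfect solution.
\end{proof}

\section{Clustering with Incomplete Data}\label{sec:alg}

\para{Informal description of the algorithms.}
For each cluster we keep a tentative center $p$ and the set $U$ of columns on which we have seen one of its rows. We look for a row $v$ that the tentative solution does not cover, and guess its cluster. If $v$ is known somewhere outside $U$, we copy these entries into $p$. This happens at most $\tau$ times per cluster, and each time it adds at most $r$ errors inside $U$. Otherwise $v$ exposes an error or reveals something about the shape of the cluster.

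Formally, both searches below keep $p\in\{0,1\}^d$, $U\subseteq[d]$ and a counter $h$ for every cluster, with $U=\emptyset$ and $h=0$ initially. To \emph{extend} by a row $v$ with $K(v)\not\subseteq U$ means to set $p[j]=v[j]$ for all $j\in K(v)\setminus U$, add $K(v)$ to $U$, and increase $h$ by one. The rows used for extensions, each with one of its new columns, form a triangle. Hence $h\le\tau$ at all times.

\begin{lemma}\label{lem:search}
There is an algorithm that, given $(M,k,r)$ and templates $\rho_1,\dots,\rho_k$ of size $m$, runs in time
\[
2^{O(k\tau(r+\log k\log r))}\,(kr(m+1))^{O(km)}\,|M|^{O(1)}
\]
and either fails or finds sets $P(\rho_i,p_i,f_i)$, $i\in[k]$, that cover $M$. It does not fail if $M$ is covered by sets $P(\rho_i,c_i,e_i)\subseteq B(c_i,r)$ in which all maps $e_i$ are total.
\end{lemma}
\begin{proof}
In addition to $p,U,h$, each cluster has an injective partial map $f:[m]\to[d]$ and a list of repairs. Initially $p=0$, and the map and the list are empty. At a node of the search tree, test by~\eqref{eq:cov} whether the sets $P(\rho_i,p_i,f_i)$ cover $M$. If so, return them. Otherwise take an uncovered row $v$ and branch on a cluster $i\in[k]$, whose index we now omit.

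If $K(v)\not\subseteq U$, extend by $v$. Otherwise let $X=\Delta(v,p)\setminus\im f$. Abandon the branch if $|X|>r(h+1)$, and else branch over the following moves.
\begin{itemize}
\item \emph{Pin.} Choose $a\in[m]\setminus\dom f$ and $j\in X$, and set $f(a)=j$.
\item \emph{Repair.} Choose a nonempty $F\subseteq X$ with $|X\setminus F|\le r$. Flip $p$ on $F$ and append $(v,F)$ to the list.
\end{itemize}
A repair is allowed only if the resulting list $(v_1,F_1),(v_2,F_2),\dots$ satisfies
\begin{equation}\label{eq:rep}
\sum_s|F_s|\le rh\qquad\text{and}\qquad\sum_{s'>s}|F_{s'}\cap K(v_s)|<|F_s|\ \text{ for all }s .
\end{equation}

\emph{Correctness.} Fix a cover as in the statement. We follow a branch that always chooses a cluster whose set $P(\rho,c,e)$ covers $v$, so that $\delta(v,c)\le r$. Write $J=\im e$. We maintain that $f$ is a restriction of $e$, and that every repair flips only columns of $(\Delta(p,c)\cap U)\setminus J$. An extension adds only columns of $\Delta(v,c)$ to $\Delta(p,c)\cap U$. Hence
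\[
|\Delta(p,c)\cap U|+\sum_s|F_s|\le rh .
\]
This gives the first condition of~\eqref{eq:rep}. It also gives $|X|\le r(h+1)$ when $K(v)\subseteq U$.

Suppose that $K(v)\subseteq U$. If $X$ contains a column $e(a)$, set $f(a)=e(a)$. Otherwise $X=\Delta(v,p)\setminus J$. Let $x\in P(\rho,c,e)$ be a completion of $v$, and let $y[a]=x[e(a)]$ for $a\in[m]$. This $y$ meets the first condition of~\eqref{eq:cov}, and $v$ is uncovered, so
\[
|\Delta(v,c)\setminus J|\le|\Delta(x,c)\setminus J|\le\rho(y)<|X| .
\]
Put $E=(\Delta(p,c)\cap K(v))\setminus J$ and $F=X\cap E$. Then $\Delta(v,c)\setminus J$ is the disjoint union of $X\setminus F$ and $E\setminus F$. Therefore $|X\setminus F|\le r$ and $|E\setminus F|<|F|$, and we repair $F$. On this branch, a column of $U$ where $p$ agrees with $c$ is never changed again. So later repairs meet $K(v)$ only in columns of $E\setminus F$, each at most once. Thus the second condition of~\eqref{eq:rep} always holds. The branch is never abandoned, and since the tree is finite, as we show next, it ends with a cover.

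\emph{Running time.} Consider an arbitrary branch and one cluster. There are at most $\tau$ extensions and at most $m$ pins. By~\eqref{eq:rep} and Lemma~\ref{lem:count}, at most $\tau$ repairs have size greater than $r$, and for each $i$ at most $5\tau$ have size in $[2^i,2^{i+1})$. So there are $O(\tau\log r+m)$ moves.

We count the bits needed to record them. The cluster and the type of a move take $O(\log k)$ bits. A pin takes $O(\log(mr\tau))$ more. For a repair of size $g$, we record $g$ in unary and one of at most $\binom{g+r}{g}$ subsets of $X$. This takes $O(g)$ bits if $g>r$, and $O(g\log(2r/g))$ bits otherwise. All repairs together take
\[
O(\tau r)+O\Big(\tau\sum_{2^i\le r}2^i\log(2r/2^i)\Big)=O(\tau r)
\]
bits. Since $m\log\tau=O(\tau+m\log(m+1))$, every node of the tree is described by
\[
O\big(k\tau(r+\log k\log r)+km\log(kr(m+1))\big)
\]
bits. Processing a node takes time $2^{O(m+\tau r)}|M|^{O(1)}$.
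\end{proof}

The template of size $0$ with value $r$ describes the balls of radius $r$. This gives our first algorithm.

\begin{theorem}\label{thm:any}
\Any\CC\ can be solved in time $2^{O(k\tau(r+\log k\log r))}|M|^{O(1)}$.
\end{theorem}

For \In\ there is a new difficulty. The row that we try as a center may deviate from $p$ in columns that $v$ sees, while the true center deviates in columns that $v$ misses. We cannot locate the latter columns. We can, however, narrow down the possible positions of each of them, and this can happen only $\tau$ times.

\begin{theorem}\label{thm:in}
\In\CC\ can be solved in time $(kr)^{O(k\tau r)}|M|^{O(1)}$.
\end{theorem}
\begin{proof}
First use Theorem~\ref{thm:any} to cover $M$ by $k$ balls of radius $r$, and reject if this is impossible. If the instance has a solution, it has one with exactly $k$ centers $c_1,\dots,c_k$, which complete distinct rows $u_1,\dots,u_k$. For each $i$, guess a center $w_i$ of the computed cover with $\delta(u_i,w_i)\le r$, and guess $m_i=\delta(u_i,w_i)$. There are at most $(k(r+1))^k$ guesses. We again omit the cluster index.

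In addition to $p,U,h$, each cluster has a set $D\subseteq U$ and, for each $a\in[m]$, a set $Z_a\subseteq[d]$ and a bit $\sigma_a$. Initially $p=w$, $D=\emptyset$, $Z_a=[d]$ and $\sigma_a=1$. A row $u'$ is \emph{eligible} for the cluster if $\Delta(u',p)\cap D=\emptyset$ and $\Delta(u',w)$ can be listed without repetition as $e'_1,\dots,e'_m$ so that
\[
e'_a\in Z_a\quad\text{and}\quad u'[e'_a]\oplus p[e'_a]=\sigma_a\qquad\text{for all }a\in[m].
\]
Eligibility can be tested by bipartite matching.

At a node of the search tree, use another bipartite matching to choose distinct eligible rows for the $k$ clusters, and abandon the branch if this is impossible. Fix a listing for each chosen row $u'$, and complete $u'$ to $c'$ by copying its missing entries from $p$. If the balls $B(c'_i,r)$ cover $M$, accept; this answer is clearly correct. Otherwise take an uncovered row $v$ and branch on a cluster.

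If $K(v)\not\subseteq U$, extend by $v$ and branch over all new values of $\sigma_1,\dots,\sigma_m$. Otherwise let $X$ consist of the first $r+1$ columns of $\Delta(v,c')$. Let $Y$ consist of the first $r+1$ columns of $\Delta(v,p)$, or of all of them if there are fewer. Branch over the following moves.
\begin{itemize}
\item \emph{Flip.} If the cluster has had fewer than $rh$ flips, choose $j\in Y\setminus D$ and flip $p[j]$. Also choose at most one $a$ and set $\sigma_a=0$.
\item \emph{Shrink.} Choose $a$ with $e'_a\in K(v)$ and replace $Z_a$ by $Z_a\setminus K(v)$.
\item \emph{Confirm.} Choose $j\in X$ with $u'[j]=w[j]\ne p[j]$ and add $j$ to $D$.
\end{itemize}

\emph{Running time.} On any branch, a cluster has at most $\tau$ extensions and at most $r\tau$ flips. For each $a$, the pairs $(v,e'_a)$ of the moves that shrink $Z_a$ form a triangle. So there are at most $r\tau$ shrinks.

Let $(u'_1,j_1),(u'_2,j_2),\dots$ be the chosen rows and the columns in the successive Confirm moves of the cluster. The columns are distinct by eligibility, and $p$ never changes on $D$. If $s<s'$ and $j_s\in K(u'_{s'})$, then eligibility gives $u'_{s'}[j_s]=p[j_s]\ne w[j_s]$. Since $\delta(u'_{s'},w)\le r$, each $s'$ has at most $r$ such indices $s$. We can therefore color the moves greedily with $r+1$ colors so that this never happens within a color class. Each class, read backwards, is a triangle. So there are at most $(r+1)\tau$ Confirm moves.

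An extension has at most $k2^r$ outcomes, and every other step has $O(kr^2)$. The tree therefore has size $(kr)^{O(k\tau r)}$.

\emph{Correctness.} Fix a solution and the correct guesses, and list $\Delta(u,w)$ as $e_1,\dots,e_m$. We follow a branch on which $\delta(v,c)\le r$ for the chosen cluster, flips occur only in $\Delta(p,c)$, and
\[
p=c\text{ on }D,\qquad e_a\in Z_a,\qquad\sigma_a=c[e_a]\oplus p[e_a]\quad(a\in[m]).
\]
These conditions hold initially. They make each $u_i$ eligible, so distinct eligible rows exist. An extension preserves them if the new bits are chosen correctly. As in Lemma~\ref{lem:search}, $|\Delta(p,c)\cap U|$ plus the number of flips is at most $rh$.

Suppose that $K(v)\subseteq U$. The conditions are preserved by each of the following:
\begin{itemize}
\item a Flip with $j\in\Delta(p,c)$, where we set $\sigma_a=0$ if $j=e_a$;
\item a Shrink with $e_a\notin K(v)$;
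\item a Confirm with $p[j]=c[j]$.
\end{itemize}
Assume that none of these is available. Then $Y\cap\Delta(p,c)=\emptyset$, so $Y\subseteq\Delta(v,c)$ and $|Y|\le r$. Hence $Y=\Delta(v,p)$, and $\Delta(v,c)$ is the disjoint union of $Y$ and $E=\Delta(p,c)\cap K(v)$.

We map $X$ into $\Delta(v,c)$. Each $j\in X\cap Y$ is mapped to itself. For $j\in X\setminus Y$ we have $c'[j]\ne v[j]=p[j]$, so $u'[j]$ is known and differs from $p[j]$. There are two cases.
\begin{itemize}
\item Suppose $u'[j]=w[j]$. Since the Confirm above is unavailable, $j\in E$. Map $j$ to itself. At the image, $p$ and $w$ differ.
\item Suppose $u'[j]\ne w[j]$. Then $j=e'_a$ for some $a$ with $\sigma_a=1$. Since the Shrink above is unavailable, $e_a\in K(v)$, and so $e_a\in E$. Map $j$ to $e_a$. At the image, $p$ and $w$ agree, because both differ from $c$.
\end{itemize}
This map is injective, so $\delta(v,c)\ge r+1$, a contradiction. The branch can thus always be continued, and it ends by accepting.
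\end{proof}

For \Diam\ we combine the template search with the structure of maximal clusters.

\begin{theorem}\label{thm:diam}
\Diam\CC\ can be solved in time
\[
2^{O(k\tau(r+\log k\log r))}\,k^{k2^{O(r)}}\,|M|^{O(1)} .
\]
\end{theorem}
\begin{proof}
Let $m=r4^r$. Add $m+2r$ entirely missing columns, which changes neither the answer nor $\tau$. There are $2^{2^{O(r)}}$ templates of the form~\eqref{eq:tmpl}, and the narrow ones can be listed in time $2^{2^{O(r)}}$. Run Lemma~\ref{lem:search} on every $k$-tuple of narrow ones. Any cover that it finds consists of sets of diameter at most $r$. Conversely, a yes-instance is covered by $k$ maximal sets of diameter at most $r$, so by Lemma~\ref{lem:struct} some run succeeds.
\end{proof}

By Lemma~\ref{lem:basic}, the three problems are in particular \FPT\ parameterized by $k+r$ plus any one of $\cover$, $\lambda$, $\bic$, and the rank of the pattern. Random patterns have logarithmic triangle number (see~\cite{IJR} for precise asymptotics), which gives the following.

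\begin{corollary}\label{cor}
Fix $k$, $r$ and $\varepsilon\in(0,1]$. Suppose that each position of an $n\times d$ matrix is known independently with probability $\varepsilon$. Then, with probability at least $1-1/(nd)$, the three algorithms run in polynomial time for all values of the known entries.
\end{corollary}
\begin{proof}
A triangle of order $h$ exists with probability at most $(nd)^h(1-\varepsilon)^{h(h-1)/2}$. This is at most $1/(nd)$ for $h=\lceil4\ln(nd)/\varepsilon\rceil+1$. For fixed $k$ and $r$, the running times are $2^{O(\tau)}|M|^{O(1)}$.
\end{proof}

\section{Lower-Bound Results}\label{sec:lb}

\subsection{Lower Bounds on the Parameter}

A \emph{pattern parameter} is a function $\pi$ from matrices to $\mathbb N$ that depends only on the pattern, is invariant under permuting rows and columns, and does not increase when rows or columns are deleted. It is \emph{monotone} if it does not increase when a missing entry becomes known. It is \emph{mergeable} if $\pi(M)$ is bounded by a computable function of $\pi(M_1)+\pi(M_2)$ whenever the rows, or the columns, of $M$ are partitioned into $M_1$ and $M_2$.

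For example, $\cover$, $\lambda$, $\bic$, and the treewidth of the graph of missing entries are monotone. The rank of the pattern and $\tau$ itself are mergeable.

\begin{theorem}\label{thm:param}
Assume $\FPT\ne\Wone$, and let $\pi$ be a monotone or mergeable pattern parameter. If \In, \Any\ or \Diam\ is \FPT\ parameterized by $k+r+\pi$, even only for $r=0$, then $\tau$ is bounded by a function of $\pi$.
\end{theorem}
\begin{proof}
Suppose not. Then, for some constant $p_0$, the matrices with $\pi\le p_0$ contain arbitrarily large triangles. We derive hardness for $r=0$.

We use the reduction from \textsc{3-Coloring} of~\cite{EGKOS}. It has a row for each vertex and a column for each edge. The column has a $0$ at one endpoint and a $1$ at the other, and is missing elsewhere. Compatible rows correspond to nonadjacent vertices, and we put $k=3$. We may assume that the graph has maximum degree $4$, since \textsc{3-Coloring} remains \NP-hard in this case~\cite{GJS}.

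Let $\pi$ be monotone. By Lemma~\ref{lem:basic}, arbitrarily large entirely missing square matrices have $\pi\le p_0$. Hence all matrices do. The reduction then gives $\textsf{P}=\NP$, and so $\FPT=\Wone$.

Let $\pi$ be mergeable. In a triangle, color each pair $a<b$ according to whether $j_a\in K(v_b)$. By Ramsey's theorem, $\pi\le p_0$ holds either for all \emph{diagonal} patterns, in which exactly the diagonal is known, or for all \emph{staircase} patterns, in which exactly the entries on and below the diagonal are known.

\emph{Diagonal patterns.} In the reduction above, split the vertices into $5$ independent sets and the edges into $7$ matchings. Each of the resulting $35$ submatrices has at most one known entry per row and per column. Its pattern is therefore a permuted submatrix of a diagonal pattern. So $\pi$ is bounded on these instances, and again $\textsf{P}=\NP$.

\emph{Staircase patterns.} We reduce from the problem of finding a clique of size $h$ in a graph on $\{0,\dots,n\}$. Introduce variables $x_a$ for $a\in[h]$, and $\ell_{ab},u_{ab}$ for distinct $a,b\in[h]$, all with range $\{0,\dots,n\}$. The clauses
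\[
(\ell_{ab}\le j-1\ \vee\ x_a\ge j),\qquad(x_a\le j-1\ \vee\ u_{ab}\ge j)\qquad(j\in[n])
\]
express $\ell_{ab}\le x_a\le u_{ab}$. For all $a<b$ and all equal or nonadjacent vertices $i,j$, add the clause
\[
(u_{ab}\le i-1\ \vee\ \ell_{ab}\ge i+1\ \vee\ u_{ba}\le j-1\ \vee\ \ell_{ba}\ge j+1),
\]
omitting literals whose threshold is out of range. In a satisfying assignment the $x_a$ form a clique. A clique gives a satisfying assignment with $\ell_{ab}=x_a=u_{ab}$. Observe that for distinct variables $y,z$, the literal on $z$ has the same direction in all clauses that contain both.

Let $k$ be the number of variables. Each variable gets an identity column and a block of $n$ columns. It also gets an \emph{anchor} row, which is the corresponding unit vector on the identity columns and is missing on all blocks. The row of a clause has $0$ in the identity columns of the variables that do not occur in it. For a literal $z\ge j$ it has ones in the first $j$ columns of the block of $z$, and for a literal $z\le j$ it has zeros in the last $n-j$ columns. Its other entries are missing.

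The anchors are pairwise incompatible, so a cover by $k$ vectors has one vector $c_y$ completing the anchor of each variable $y$. Give $y$ the length of the longest all-one prefix of $c_y$ on the block of $y$. If a clause row is compatible with $c_y$, then the clause has a literal on $y$, and this literal is true. Conversely, take a satisfying assignment. Let $c_y$ complete the anchor of $y$ by $1^y0^{n-y}$ on the block of $y$. On the block of $z\ne y$, let $c_y$ be all ones if $z$ has direction $\ge$ in the clauses shared with $y$, and all zeros otherwise. These $k$ vectors cover all rows.

Group the clause rows by their variables and directions, and let the anchors form one more group. Group the columns into the $k$ blocks and the identity columns. In each of the resulting at most $(3^k+1)(k+1)$ submatrices, the sets of known columns of the rows are nested. Such a pattern is a permuted submatrix of a staircase. So $k+\pi$ is bounded by a computable function of $h$, and $\FPT=\Wone$.
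\end{proof}

\subsection{Lower Bounds on the Running Time}\label{sec:eth}

We give one reduction for each term in the right column of Table~\ref{tab}. The first accounts for $k\tau r$.

\begin{lemma}\label{lem:ktr}
Let $k,t,g\ge1$. For each of the three problems, a $3$-CNF formula with $ktg$ variables can be turned in polynomial time into an equivalent instance with $k$ clusters, $r=10g+2$ and $\tau\le t+1$.
\end{lemma}
\begin{proof}
Add the clause $x\vee\neg x$ for each variable $x$. Split the variables into groups $V_{i,l}$ of size $g$, for $i\in[k]$ and $l\in[t]$. There is a \emph{data} column for each literal, and block $l$ consists of the literals on $\bigcup_iV_{i,l}$. The other columns form sets $G_1,\dots,G_k$ of size $7g+1$ and a set $H$ of size $3g+3$. They are known in all rows, and are $0$ unless specified. There are three kinds of rows.
\begin{itemize}
\item \emph{Hub} $i$ has ones on $G_i$ and is missing on all data columns.
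\item For each $(i,l)$ there are two \emph{guards}. Their known data columns are those of block $l$. There, one guard is zero and the other has ones exactly at the $2g$ literals on $V_{i,l}$. Both have $g$ ones in $G_i$ and $3g+1$ ones in $H$.
\item A clause with $\mu$ literals lying in $\nu$ blocks has a row whose known data columns are those of these blocks. It has ones at its literals, zeros on the rest of these blocks, and $(3-\nu)g+3-\mu$ ones in $H$.
\end{itemize}

We claim that the formula is satisfiable if and only if the hubs have completions $c_1,\dots,c_k$ whose balls of radius $r$ cover all rows. Outside the data columns, a guard of $(i,l)$ has distance $r-g$ from hub $i$ and $r+g$ from the other hubs. The two guards have distance $2g$. So both are covered exactly when the ones of $c_i$ in block $l$ are $g$ literals on $V_{i,l}$. Given this for all $i$ and $l$, a clause row has distance $r+2-2a$ from $c_i$, where $a$ is the number of its literals that are ones of $c_i$. So it is covered exactly when some $c_i$ selects one of its literals. The clauses $x\vee\neg x$ force at least one literal of each variable to be selected, and hence exactly one. This proves the claim.

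For \Diam\ we use this matrix as it is. The hubs have pairwise distance $14g+2>r$, so each cluster contains one hub and lies in the ball around its completion. Conversely, given $c_1,\dots,c_k$, complete each row from a center that covers it. Every non-hub row of cluster $i$ is then within distance $5g+1$ of the vector that equals $c_i$ on the data columns and is zero elsewhere. So the cluster has diameter at most $r$.

For \In\ and \Any, add three copies of each hub. Each copy has $r$ further ones in new columns that are zero in all other rows. Copies of different hubs have distance more than $2r$. So in any cover by $k$ balls, each ball covers the three copies of one hub. Two of these copies have distance exactly $2r$, so the center agrees with them wherever they are known and equal. It follows that the center completes the hub. Conversely, every completion of a hub is within distance $r$ of its copies. The claim now gives the equivalence.

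In both cases the pattern has at most $t+1$ distinct columns, so $\tau\le t+1$.
\end{proof}

The other three reductions start from an $(s,t)$-system. An instance \emph{represents} the system if it is a yes-instance whenever the system has a perfect solution, and a no-instance whenever the system has no tight solution.

\begin{lemma}\label{lem:zero}
For each of the three problems, an $(s,t)$-system is represented by a polynomial-time computable instance with $k=3s$, $r=0$ and $\tau\le24t$.
\end{lemma}
\begin{proof}
The columns are the left and right elements of all parts. There are three kinds of rows.
\begin{itemize}
\item The \emph{anchor} $(\chi,i)\in[3]\times[s]$ has a $1$ at the $i$-th left element of every part of color $\chi$. It is missing on the right elements of color $\chi$, and is $0$ elsewhere.
\item The \emph{selector} of a right element $j$ has a $1$ at $j$ and zeros at the other right elements of its part. It is missing elsewhere.
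\item The row of a constraint is $0$ on $(L\setminus A)\cup(R\setminus B)$ in each of its three parts, and is missing elsewhere.
\end{itemize}
The anchors are pairwise incompatible, so each center completes one anchor. The $s$ selectors of a part are pairwise incompatible, and can use only the $s$ centers of its color. Hence the ones of a center of color $\chi$ form exactly one pair in each part of color $\chi$, and the center is zero elsewhere. It is compatible with a constraint row exactly when one of these pairs satisfies the constraint. A cover thus gives a tight solution, and a perfect solution gives a cover.

By (S1), each of the $6t$ column sets $L$ and $R$ has triangle number at most $4$. Lemma~\ref{lem:basic} gives $\tau\le24t$.
\end{proof}

\begin{lemma}\label{lem:inlb}
Let $s=\kappa g$. An $(s,t)$-system is represented by an instance of \In\ with $k=3\kappa+1$, $r=2g$ and $\tau\le24t+2$. It can be computed in time $s^{O(tg)}$ times a polynomial in the size of the system.
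\end{lemma}
\begin{proof}
A \emph{tuple} of color $\chi$ consists of one pair from each part of color $\chi$. Create $g$ data columns for every tuple. The rows are as follows, with all unspecified entries equal to $0$.
\begin{itemize}
\item For every set of $g$ data columns of one color, there is a \emph{candidate} with ones in these columns.
\item The row of a constraint is missing in the data columns whose tuple contains a pair that satisfies it. It has $g+1$ ones in new columns of its own.
\item A row $z$ has $g$ ones in new columns. A row $z'$ has the same ones, and $2g$ more in further new columns.
\end{itemize}
The ball around a candidate covers a constraint row exactly when one of the candidate's tuples contains a satisfying pair. The ball around $z$ covers $z'$ and all candidates. A perfect solution can be arranged into $s$ tuples per color, and hence into $\kappa$ candidates per color. Together with $z$, these are the centers of a cover.

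Conversely, take a cover. To cover $z'$, one center must be $z$ or $z'$, and its ball covers no constraint row. Two constraint rows have distance $2g+2>r$. So a center that completes a constraint row serves no other constraint row, and we replace it by a candidate whose ball covers that row. Now at most $3\kappa$ candidates serve all constraint rows, and their pairs form a solution. By (S2), each color has at least $\kappa$ of these candidates, hence exactly $\kappa$. So the solution is tight.

The complete rows and the non-data columns each contribute at most $1$ to $\tau$. Split the rest of the matrix by the color of the column, and then by the part of that color that the constraint names. In each of these $3t$ submatrices, the sets of missing columns correspond to the rectangles of one part. A strict decrease in an intersection of rectangles is a strict decrease in one factor. By (S1), each submatrix has triangle number at most $8$.
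\end{proof}

\begin{lemma}\label{lem:diamlb}
Let $t=2^\mu$ with $\mu\ge1$. An $(s,t)$-system is represented by a polynomial-time computable instance of \Diam\ with $k=3s$, $r=16\mu+1$ and $\tau\le31$.
\end{lemma}
\begin{proof}
Put $\ell=4\mu$, so that $r=4\ell+1$. Obtain words $z_1,\dots,z_t$ of length $\ell$ from the binary words of length $\mu$ by replacing $0$ with $0011$ and $1$ with $1100$. They have weight $\ell/2$ and pairwise distance at least $4$.

The data columns are the left and right elements of all parts. There is also a \emph{segment} of $\ell$ columns for each color, and a set $G_{\chi,i}$ of $2\ell+1$ columns for each $(\chi,i)\in[3]\times[s]$. The rows are as follows, with all unspecified entries equal to $0$.
\begin{itemize}
\item \emph{Hub} $(\chi,i,l)$ has ones on $G_{\chi,i}$ and equals $z_l$ on segment $\chi$. In part $(\chi,l)$ it has a $1$ at the $i$-th left element and is missing on $R$.
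\item The \emph{selector} of a right element $j$ of part $(\chi,l)$ has a $1$ at $j$ and is missing on the set $L$ of that part. Its \emph{type} is $(l,l,l)$.
\item The row of a constraint with parts $(1,l_1),(2,l_2),(3,l_3)$ is missing on $A\cup B$ in each of them. Its type is $(l_1,l_2,l_3)$.
\end{itemize}
A row of type $(l_1,l_2,l_3)$ equals the complement of $z_{l_\chi}$ on segment $\chi$, for each $\chi$. Outside the data columns, its distance from hub $(\chi,i,l)$ is exactly $r$ if $l=l_\chi$, and at most $r-4$ otherwise.

Consider a clustering. Hubs with different $(\chi,i)$ have distance at least $4\ell+2>r$. So each cluster contains exactly the hubs of one $(\chi,i)$. A row of type $(l_1,l_2,l_3)$ in this cluster must, after completion, equal hub $(\chi,i,l_\chi)$ on the data columns. The $s$ selectors of part $(\chi,l)$ therefore lie in the $s$ different clusters of color $\chi$. Thus the data ones of every completed hub form a pair. Each constraint is satisfied by the pair of the hub with which its row agrees. These pairs form a tight solution.

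Conversely, a perfect solution completes every hub to a pair. Put each selector with the hub whose pair contains it, and each constraint row with a hub whose pair satisfies it. Complete each row like its hub on the data columns. Any two completed rows then differ in at most $4$ data columns. So within a cluster, a hub and a non-hub have distance at most $r$, and any other two rows have distance at most $3\ell+4\le r$.

On the left elements of one color, the missing set of each row is empty, or a set $L$, or a set $A$. By (S1), these columns have triangle number at most $5$. The same holds for the right elements, and the non-data columns are fully known. So $\tau\le6\cdot5+1$.
\end{proof}

We can now state the lower bounds. Put
\begin{align*}
E_{\In}(k,t,r)&=ktr\log(kr),\\
E_{\Any}(k,t,r)&=ktr+kt\log k,\\
E_{\Diam}(k,t,r)&=ktr+kt\log k+2^{r/16}k\log k .
\end{align*}

\begin{theorem}\label{thm:eth}
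Let $X\in\{\In,\Any,\Diam\}$. Let $k(N),t(N),r(N)$ be integer functions, computable in time polynomial in $N$, such that $k(N)\to\infty$, $t(N),r(N)\ge31$, and $E_X(k(N),t(N),r(N))=\Theta(N)$. Unless the ETH fails, no algorithm solves the instances of $X$ with $k\le k(N)$, $\tau\le t(N)$ and $r\le r(N)$ in time $2^{o(N)}|M|^{O(1)}$.
\end{theorem}
\begin{proof}
Suppose that such an algorithm exists. Fix $\eta>0$ and take $\beta$ from Lemma~\ref{lem:sys}. Let $\Phi$ be a $3$-CNF formula with $N$ variables, where $N$ is large. Let $k,t,r$ be the values of the three functions at $CN$, for an integer constant $C$. Every summand of $E_X(k,t,r)$ is $O(N)$. Some summand is at least $C'N$, where $C'$ can be made arbitrarily large by increasing $C$.

Suppose that this summand is $ktr$. Put $g=\lfloor(r-2)/10\rfloor$. For large $C$ we have $k(t-1)g\ge N$. Add dummy variables, apply Lemma~\ref{lem:ktr}, and decide $\Phi$ in time $2^{o(N)}$.

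Otherwise choose $s'$ and $t'$ according to the summand:
\begin{center}
\begin{tabular}{@{}llll@{}}\toprule
Summand & $s'$ & $t'$ & Reduction\\ \midrule
$kt\log k$ & $\lfloor k/3\rfloor$ & $\lfloor t/24\rfloor$ & Lemma~\ref{lem:zero}\\
$ktr\log(kr)$ & $\lfloor(k-1)/3\rfloor\cdot\lfloor r/2\rfloor$ & $\lfloor(t-2)/24\rfloor$ & Lemma~\ref{lem:inlb}\\
$2^{r/16}k\log k$ & $\lfloor k/3\rfloor$ & $2^{\lfloor(r-1)/16\rfloor}$ & Lemma~\ref{lem:diamlb}\\ \bottomrule
\end{tabular}
\end{center}
In each case the summand is $\Theta(t's'\log s')$, with absolute constants. So $N\le\beta t's'\log s'$ if $C$ is large. Since $s'\to\infty$, we also have $t's'\le N$ for large $N$.

Apply Lemma~\ref{lem:sys}, and represent each $(s',t')$-system by the indicated reduction. The parameters of the resulting instances are at most $k$, $t$ and $r$. Each instance is built in time $2^{o(N)}$. For Lemma~\ref{lem:inlb}, this holds because $t'r\log s'=O(N/k)$ and $k\to\infty$. The formula is satisfiable if and only if one of the instances is a yes-instance. So we decide $\Phi$ in time $2^{\eta N+o(N)}$. As $\eta$ was arbitrary, the ETH fails.
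\end{proof}

\section{Conclusion}\label{sec:concl}

Among monotone and mergeable restrictions on the missing entries, bounded triangle number is exactly what makes the three clustering problems tractable in $k+r$. For \In, the optimal exponent is $\Theta(k\tau r\log(kr))$.

Several questions remain. For \Any, we do not know whether the term $\log k\log r$ can be replaced by $\log k$. For \Diam, the best constant in $2^{O(r)}$ is open. We have treated only the Boolean domain, whereas~\cite{EGKOS} also considers other bounded domains. Finally, Theorem~\ref{thm:param} does not classify all classes of patterns that are closed under taking submatrices. For \Any, such a classification would have to include both bounded triangle number and the patterns of bounded treewidth from~\cite{SSF}.

\end{document}
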